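\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\para}[1]{\par\medskip\refstepcounter{theorem}%
  \noindent\textbf{\thetheorem. #1}\ }
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\SF}{\mathrm{SF}}
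\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mhat}{\widehat{\mathrm M}}
\newcommand{\vrp}[1]{\Pi^{\mathrm{vi}}_{#1}}
\newcommand{\ttau}{{\tilde\tau}}
\newcommand{\heart}{\mathbin{\heartsuit}}

\title{A short proof of the no-pole theorem\\ in self-dual categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bu's no-pole theorem, which states that the stack
function $\epsilon^\sd$ counting semistable orthogonal or symplectic objects
has pure virtual rank~$0$, so that its motive has an Euler characteristic.
The class of the stack of self-dual filtrations with $m$ steps is a polynomial
in~$m$, and $\epsilon^\sd$ is its value at $m=0$. The theorem holds because,
for any automorphism whose square is not the identity, the corresponding
polynomial for the fixed locus vanishes at $m=0$. We also give a short proof
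that the self-dual wall-crossing formula can be written using Lie brackets.
\end{abstract}

\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

\para{}
The motive of a moduli stack usually has a pole at $\LL=1$, caused by tori in
the stabilizer groups, and then it has no Euler characteristic. For semistable
objects in an abelian category, Joyce \cite[Theorem~8.7]{JoyceIII} showed that
the logarithm of the semistable locus~$\delta$ in the motivic Hall algebra has
at most a simple pole.

For self-dual objects, such as orthogonal or symplectic bundles, Bu~\cite{Bu}
introduced the element
\[
  \epsilon^\sd=\delta^{-1/2}\diamond\delta^\sd
\]
of the motivic Hall module, where $\delta$ is taken at slope~$0$ and
$\delta^\sd$ is the locus of semistable self-dual objects. His \emph{no-pole
theorem} \cite[Theorem~5.6.3]{Bu} states that $\epsilon^\sd$ has pure virtual
rank~$0$, and that its motive has no pole at all. The numerical and
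Donaldson--Thomas invariants of types B, C and D are defined by means of this
result. Our purpose is to prove it, under the original hypotheses, by a direct
argument. It is Theorem~\ref{thm-main} below.

\para{}
The original proof \cite[Appendix~E]{Bu} describes the moduli stack locally by
involutive algebras, and computes every virtual rank projection
of~$\delta^\sd$, using an identity for chains of $\mathbb Z_2$-equivariant
surjections. It then applies the result to categories of filtrations, and ends
with a cancellation in a generating series.

Bu, Ib\'a\~nez N\'u\~nez and Kinjo~\cite{BIK} later gave a simpler and more
conceptual proof of a no-pole theorem for general algebraic stacks, and the
revised treatment~\cite{Bu2} of the self-dual case is based on it. Their
theorem is much more general than ours. It is set in the theory of component
lattices~\cite{BHIK} and stability measures, and one applies it by constructing
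a stability measure from the stability condition. In the linear case, there is
also a proof by Behrend--Ronagh~\cite{BR}, who diagonalize operators defined by
decompositions into idempotents, and use their own notion of virtual rank.

\para{}
Our argument has three steps.
\begin{itemize}
\item For odd $m$, the element $\delta^{(m-1)/2}\diamond\delta^\sd$ is the
  class of the stack of self-dual filtrations with $m$ steps, where zero steps
  are allowed. It is a polynomial in~$m$, whose value at $m=0$
  is~$\epsilon^\sd$.
\item An automorphism $g$ of finite order greater than~$2$ splits a self-dual
  object as $E^+\oplus E^0\oplus(E^+)^\vee$ with $E^+\neq0$. A $g$-invariant
  self-dual filtration consists of an invariant self-dual filtration of~$E^0$
  and an \emph{arbitrary} invariant filtration of~$E^+$. The latter has
  $a\geq1$ jumps, which can be placed in $\binom ma$ ways, and $\binom0a=0$.
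\item Virtual rank is defined by an integral of fixed loci over a maximal
  torus. For $\epsilon^\sd$, the integrand is therefore supported on the finite
  set of $2$-torsion points, which contributes only to virtual rank~$0$.
\end{itemize}
We never compute a virtual rank projection or a M\"obius function, and we need
no special local form of the moduli stack. The statement about the motive is
also deduced directly from the second step, without using the general relation
between virtual rank and poles.

Several ingredients come from earlier work. The use of torus fixed loci, and
the passage from a group to its maximal torus, are due to Joyce
\cite[\S\S5--6]{JoyceStack}. Powers of~$\delta$ with a variable exponent are
used in \cite[Theorem~4]{BR}, and counting chains with repetitions by a
polynomial is the classical zeta polynomial of a poset \cite[\S3.12]{Stanley}.
The cancellation in the second step corresponds to the generating series at the
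end of \cite[Appendix~E]{Bu}.

\para{}
The other principal result of~\cite{Bu}, Theorem~5.4.4 there, expresses the
wall-crossing formula for~$\epsilon^\sd$ through Lie brackets. It is proved in
\cite[Appendix~D]{Bu} by a long induction involving Bernoulli numbers. We show
that it follows from comparing two factorizations $D=RR^\vee$ in a nilpotent
group.

In \S\ref{sec-background}, we recall the definitions and state the no-pole
theorem, which we prove in \S\ref{sec-proof}. The wall-crossing result is
treated in \S\ref{sec-wcf}, and is independent of \S\ref{sec-proof}.

\para{Conventions.}
The base field $\K$ is algebraically closed of characteristic~$0$. As
in~\cite{JoyceStack}, stacks are algebraic and locally of finite type, with
quasi-compact separated diagonal, and varieties are reduced and separated but
may be reducible. Fixed loci carry the reduced structure.

\section{Motives and self-dual categories}
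\label{sec-background}

\subsection{Stack functions}

\para{}
Let $\cX$ be a stack with affine stabilizers. The space of \emph{stack
functions} $\SF(\cX)$ is spanned over~$\Q$ by the classes $[\mathcal R]$ of
finite type stacks with a representable morphism to~$\cX$, subject to
$[\mathcal R]=[\mathcal Z]+[\mathcal R\setminus\mathcal Z]$ for closed
substacks~$\mathcal Z$. Write $\mu(X)\in K_0(\mathrm{Var}_\K)$ for the motive
of a variety, put $\LL=\mu(\mathbb A^1)$, and let
\[
  \Mhat^\circ=K_0(\mathrm{Var}_\K)
  \bigl[\LL^{-1},\ (1+\LL+\dots+\LL^i)^{-1}:i\geq1\bigr]\otimes\Q\ ,
  \qquad
  \Mhat=\Mhat^\circ[(\LL-1)^{-1}]\ .
\]
We say that an element of $\Mhat$ \emph{lies in} $\Mhat^\circ$ if it is in the
image of this ring. \emph{Motivic integration} is the linear map
$\int\colon\SF(\cX)\to\Mhat$ such that $\int[X/C]=\mu(X)/\mu(C)$ when $X$ is a
variety and $C$ is a product of general linear groups
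\cite[Theorem~4.10]{JoyceStack}.

\para{Stratifications.}\label{para-strat}
We use three standard facts.
\begin{enumerate}
\item A finite type stack with affine stabilizers has a finite stratification
  by quotients $[V/\GL(N)]$, with $V$ a variety
  \cite[Proposition~3.5.9]{Kresch}.
\item A finite type algebraic space acted on by $\GL(N)$ has a finite
  stratification by invariant quasi-projective varieties.
\item If an affine group $C$ acts on a variety $X$, and $[X/C]\to\cX$ is
  representable, then each invariant constructible set $W\subset X(\K)$ has a
  class $[W/C]\in\SF(\cX)$, additive in~$W$. If an equivariant morphism
  over~$\cX$ maps $W'$ bijectively onto~$W$, then $[W'/C]=[W/C]$.
\end{enumerate}
Both (ii) and (iii) follow by noetherian induction. For~(ii), pass to a
component of the locus where the reduced space is a smooth scheme. Make it
separated by removing the closure of the projection of
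$\overline\Delta\setminus\Delta$, where $\Delta$ is the diagonal; this set is
invariant and of smaller dimension. The result is covered by invariant
quasi-projective open sets, by Sumihiro \cite[Lemma~8]{Sumihiro}. For~(iii), a
bijective morphism of varieties in characteristic~$0$ is an isomorphism over a
dense open set, and the largest such set is invariant; compare
\cite[Lemma~3.2]{Bridgeland}.

\para{Virtual rank.}
Joyce's \emph{virtual rank projections} \cite[\S5.2]{JoyceStack} are linear
operators $\vrp r$ on $\SF(\cX)$, for $r\geq0$, whose sum is the identity. We
recall their definition in the form given by Joyce--Song
\cite[Definition~2.10]{JS}.

Let $G=\GL(N)$, with diagonal torus~$T$. On the Boolean algebra of subsets
of~$T$ generated by closed subgroups, let $\nu_r$ be the finitely additive
measure taking the value~$1$ on closed subgroups of dimension~$r$, and the
value~$0$ on the other closed subgroups. For a quasi-projective $G$-variety $X$
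with a representable morphism $[X/G]\to\cX$,
\begin{equation}\label{eq-vrp}
  \vrp r\,[X/G]=\int_{t\in T}w(t)\,[X^t/\mathrm C_G(t)]\,d\nu_r\ .
\end{equation}
Here $X^t$ is the fixed locus, $\mathrm C_G(t)$ is the centralizer, and $w(t)$
is the proportion of elements of the Weyl group that fix~$t$. The integrand
takes finitely many values, each on a measurable set. A stack function has
\emph{pure virtual rank~$0$} if it is killed by $\vrp r$ for all $r>0$.

\subsection{Self-dual categories}

\para{The setting.}\label{para-setting}
We assume the hypotheses of \cite[Theorem~5.6.3]{Bu}, which are labelled
(SdMod), (Fin~i), (Spl) and (Stab) there. They provide the following.
\begin{itemize}
\item A $\K$-linear exact category $\cA$, in which idempotents split, with an
  exact duality $(-)^\vee$. A \emph{self-dual object} is a pair $(E,\phi)$,
  where $\phi\colon E\to E^\vee$ is a symmetric isomorphism. Non-zero objects
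  have classes in a semigroup $C(\cA)$, and self-dual objects have classes in a
  set $C^\sd(\cA)$.
\item For each scheme $Z$, an $\mathcal O(Z)$-linear exact category with
  duality, of families over~$Z$, which is $\cA$ when $Z$ is a point. Objects,
  morphisms and short exact sequences form algebraic stacks, and classes are
  locally constant in families. The stack $\cM^\sd$ of self-dual objects is
  algebraic, with affine stabilizers.
\item A \emph{self-dual weak stability condition} $\tau$. This maps $C(\cA)$ to
  a totally ordered set, which has an order-reversing involution $t\mapsto-t$
  with a unique fixed point~$0$. We have $\tau(\alpha^\vee)=-\tau(\alpha)$, and
  $\tau(\alpha+\beta)$ lies weakly between $\tau(\alpha)$ and $\tau(\beta)$.
  Harder--Narasimhan filtrations exist, and $\Hom(E,E')=0$ for semistable
  objects with $\tau(E)>\tau(E')$. The semistable objects of each class form an
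  open substack of finite type.
\end{itemize}
Let $\cB\subset\cA$ consist of the zero object and the semistable objects of
slope~$0$.

\begin{lemma}\label{lem-b}
The subcategory $\cB$ is closed under extensions, direct summands and duals.
\end{lemma}

\begin{proof}
An object $E$ lies in $\cB$ if and only if $\Hom(Q,E)=0$ for all semistable $Q$
of positive slope, and $\Hom(E,Q)=0$ for all semistable $Q$ of negative slope.
For the `if' direction, take $Q$ to be the first and the last
Harder--Narasimhan factor of~$E$. This condition is preserved by extensions and
summands. It is preserved by duality, which preserves semistability and negates
slopes.
\end{proof}

\begin{definition}
A \emph{$\cB$-filtration of length $m$} of an object $E$ is a chain of
admissible subobjects $0=F_0\subset F_1\subset\dots\subset F_m=E$ with all
quotients $F_i/F_{i-1}$ in~$\cB$. Zero quotients are allowed. If $(E,\phi)$ is
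self-dual, the filtration is \emph{self-dual} if $F_{m-i}=F_i^\perp$ for
all~$i$, where $F_i^\perp=\ker(E\simeq E^\vee\to F_i^\vee)$.

Fix $\theta\in C^\sd(\cA)$. For $n\geq0$, let $\cF_n$ be the stack of self-dual
objects of class~$\theta$, equipped with a self-dual $\cB$-filtration of length
$2n+1$ whose first $n$ quotients are non-zero. Thus $\cF_0\subset\cM^\sd$ is
the semistable locus. By Lemma~\ref{lem-b}, forgetting the filtration gives a
morphism $\cF_n\to\cF_0$. It is representable, since inclusions are
monomorphisms.

In the Hall module notation, $[\cF_n]$ is the part of class $\theta$ in
$(\delta-1)^{*n}\diamond\delta^\sd$. So the definition in \cite[\S5.1.4]{Bu}
reads
\begin{equation}\label{eq-epsilon}
  \epsilon^\sd_\theta(\tau)=\sum_{n\geq0}\binom{-1/2}{n}\,[\cF_n]
  \ \in\ \SF(\cM^\sd)\ ,
  \qquad
  \mathrm J^\sd_\theta(\tau)=\int\epsilon^\sd_\theta(\tau)\ \in\ \Mhat\ .
\end{equation}
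Each $\cF_n$ is of finite type, and $\cF_n=\varnothing$ for large~$n$. This
finiteness is what makes \eqref{eq-epsilon} a stack function, and we take it as
part of the definition.
\end{definition}

\begin{theorem}\label{thm-main}
In the setting of \S\ref{para-setting}, for every $\theta\in C^\sd(\cA)$, the
stack function $\epsilon^\sd_\theta(\tau)$ has pure virtual rank~$0$, and
$\mathrm J^\sd_\theta(\tau)$ lies in $\Mhat^\circ$.
\end{theorem}

\section{Proof of the no-pole theorem}
\label{sec-proof}

\subsection{Fixed loci}

\para{}
Stratify $\cF_0$ as in \S\ref{para-strat}~(i). It suffices to treat the
contribution of one stratum $[V/G]$, where $G=\GL(N)$. The variety $V$ carries
a $G$-equivariant family $(E,\phi)$ of self-dual objects, and the stabilizer of
$v\in V(\K)$ is $\Aut(E_v,\phi_v)$.

Put $Y_n=V\times_{\cF_0}\cF_n$. Using \S\ref{para-strat}~(ii), we replace $Y_n$
by the disjoint union of its strata, so that it is a quasi-projective
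$G$-variety. This changes neither its $\K$-points nor the class $[Y_n/G]$. The
contribution of our stratum to $\epsilon^\sd_\theta(\tau)$ is then
\[
  \epsilon_V=\sum_{n\geq0}\binom{-1/2}{n}\,[Y_n/G]\ .
\]
Let $T\subset G$ be the diagonal torus, and let $T[2]=\{t\in T\mid t^2=1\}$.

\begin{proposition}\label{prop-fixed}
If $H\subset T$ is a closed subgroup not contained in $T[2]$, then
\[
  \sum_{n\geq0}\binom{-1/2}{n}\,[Y_n^H/\mathrm C_G(H)]=0
  \quad\text{in }\SF(\cM^\sd)\ .
\]
\end{proposition}

\begin{proof}
Write $C=\mathrm C_G(H)$.

\smallskip\noindent\emph{Step 1. A polynomial.}
For an odd integer $m=2k+1\geq1$, let
\[
  X_m=\coprod_{\Lambda\subset\{1,\dots,k\}}Y_{|\Lambda|}\ .
\]
By repeating terms, we regard the component indexed by $\Lambda$ as
parametrizing self-dual filtrations of length~$m$ whose first $k$ quotients are
non-zero exactly at the positions in~$\Lambda$. So $X_m$ carries a family of
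filtrations, and its $\K$-points are all the pairs $(v,F)$, where $F$ is a
self-dual $\cB$-filtration of~$E_v$ of length~$m$. We have
\[
  [X_m^H/C]=p(m)\ ,\qquad\text{where}\quad
  p(m)=\sum_{n\geq0}\binom{(m-1)/2}{n}\,[Y_n^H/C]
\]
is a polynomial with coefficients in $\SF(\cM^\sd)$. We must show that
$p(0)=0$.

\smallskip\noindent\emph{Step 2. Splitting the filtrations.}
As $H$ is the product of a torus and a finite abelian group, it contains an
element $g$ of finite order $d>2$. This element acts as an automorphism of the
family $(E,\phi)$ over~$V^H$. Fix a primitive $d$-th root of unity~$\zeta$. Let
$e_+$, $e_-$, $e_0$ be the spectral projectors of~$g$ for, respectively, the
eigenvalues $\zeta^j$ with $0<j<d/2$, their inverses, and~$\pm1$. They are
polynomials in~$g$ with coefficients in~$\K$. Hence they are endomorphisms of
the family, and commute with the action of~$C$.

At each $v\in V^H(\K)$, these idempotents give an $H$-invariant splitting
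\[
  E_v=E^+\oplus E^0\oplus E^-\ .
\]
Since $g$ preserves $\phi_v$, the latter restricts to isomorphisms
$E^0\simeq(E^0)^\vee$ and $E^-\simeq(E^+)^\vee$. Since $g^2$ is a non-trivial
element of $\Aut(E_v,\phi_v)$, we have $E^+\neq0$.

An $H$-invariant filtration $F$ of $E_v$ is preserved by the projectors. It is
therefore the direct sum of filtrations $F^+,F^0,F^-$ of the three summands,
because summands of short exact sequences are short exact
\cite[Corollary~2.18]{Buhler}. It is self-dual if and only if $F^0$ is
self-dual and $F^-_{m-i}$ is the annihilator of $F^+_i$ for every~$i$. In that
case, the quotients of $F^-$ are dual to those of~$F^+$. By Lemma~\ref{lem-b},
the map $F\mapsto(F^+,F^0)$ thus identifies the fibre of $X_m^H$ over~$v$ with
\begin{equation}\label{eq-product}
  \left\{\begin{array}{c}
    H\text{-invariant }\cB\text{-filtrations}\\
    \text{of }E^+\text{ of length }m
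  \end{array}\right\}
  \times
  \left\{\begin{array}{c}
    H\text{-invariant self-dual }\cB\text{-filtrations}\\
    \text{of }E^0\text{ of length }m
  \end{array}\right\}.
\end{equation}

\smallskip\noindent\emph{Step 3. Moving the jumps.}
For $I\subset\{1,\dots,m\}$ and $J\subset\{1,\dots,k\}$, let
$W_{m,I,J}\subset X_m^H(\K)$ consist of the points with
\[
  I=\{1\leq i\leq m\mid F^+_i\neq F^+_{i-1}\}\ ,\qquad
  J=\{1\leq j\leq k\mid F^0_j\neq F^0_{j-1}\}\ .
\]
Such a point is determined by $v$ and the two chains $(F^+_i)_{i\in I}$ and
$(F^0_j)_{j\in J}$. By~\eqref{eq-product}, which pairs of chains occur depends
only on $|I|$ and~$|J|$. So if $|I|=|I'|$ and $|J|=|J'|$, then keeping $v$ and
the two chains defines a $C$-equivariant bijection
\[
  W_{m,I,J}\longrightarrow W_{m',I',J'}\ .
\]

These sets, and the graph of this bijection in $X_m^H\times_{V^H}X_{m'}^H$, are
constructible. Indeed, they are defined by Boolean combinations of conditions
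of the form $e(F_i)\subset F'_j$, where $e\in\{e_+,e_0\}$, and $F,F'$ are
universal filtrations, possibly the same one. Such a condition says that the
morphism of families
\[
  F_i\longrightarrow E\overset{e}{\longrightarrow}E\longrightarrow E/F'_j
\]
vanishes at the point in question. This is constructible, since morphisms
between two families are represented by an algebraic space, with diagonal of
finite type.

Applying \S\ref{para-strat}~(iii) to the two projections of the graph, we find
that the class $[W_{m,I,J}/C]$ depends only on $a=|I|$ and $b=|J|$, and not
on~$m$. Call it $c_{a,b}$.

\smallskip\noindent\emph{Step 4. Counting.}
We have $c_{0,b}=0$, because $E^+\neq0$. Only finitely many $c_{a,b}$ are
non-zero, since a jump of $F^+$ or $F^0$ is a jump of~$F$, and
$Y_n=\varnothing$ for large~$n$. Summing over $I$ and $J$ gives
\[
  p(m)=\sum_{a\geq1,\ b\geq0}\binom ma\binom{(m-1)/2}{b}\,c_{a,b}\ .
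\]
This holds for all odd $m\geq1$, and so it is an identity of polynomials. Every
term on the right vanishes at $m=0$.
\end{proof}

\subsection{Proof of the theorem}

\para{The virtual rank.}
Let $r>0$. By \eqref{eq-vrp} and linearity,
\[
  \vrp r(\epsilon_V)=\int_{t\in T}w(t)
  \sum_{n\geq0}\binom{-1/2}{n}\,[Y_n^t/\mathrm C_G(t)]\ d\nu_r\ .
\]
The closed subgroup generated by $t$ has the same fixed loci and centralizer
as~$t$. So by Proposition~\ref{prop-fixed}, the integrand vanishes outside the
finite set $T[2]$. Each point of $T[2]$ is either the trivial subgroup or the
difference of two finite subgroups, and so has $\nu_r$-measure zero. Hence
$\vrp r(\epsilon_V)=0$.

\para{The motive.}
Only finitely many subgroups of $T$ occur as stabilizers of points of the
varieties~$Y_n$. Let $H_1,\dots,H_s$ be the infinite ones, and put
$Z_n=\bigcup_iY_n^{H_i}$. A non-empty collection of the $H_i$ generates an
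infinite closed subgroup~$H$, and the intersection of their fixed loci
is~$Y_n^H$. As $\mathrm C_G(H)$ is a product of general linear groups,
integrating Proposition~\ref{prop-fixed} gives
$\sum_n\binom{-1/2}{n}\mu(Y_n^H)=0$ in~$\Mhat$. By inclusion--exclusion, the
same holds with $Z_n$ in place of $Y_n^H$. Therefore
\[
  \int\epsilon_V=\sum_{n\geq0}\binom{-1/2}{n}\,
  \frac{\mu(Y_n\setminus Z_n)}{\mu(G)}\ .
\]
Stratify $Y_n\setminus Z_n$ by the $T$-stabilizer, which is a finite
group~$H$. On each stratum, the torus $T/H\simeq\mathbb G_{\mathrm m}^N$ acts
freely. The quotient is an algebraic space, so it is stratified by varieties,
and $\mathbb G_{\mathrm m}^N$-torsors over varieties are Zariski locally
trivial. Thus $\mu(Y_n\setminus Z_n)$ is divisible by $(\LL-1)^N$. On the other
hand,
\[
  \mu(G)=(\LL-1)^N\cdot\LL^{N(N-1)/2}\prod_{i=1}^{N-1}(1+\LL+\dots+\LL^i)
\]
is $(\LL-1)^N$ times a unit of $\Mhat^\circ$. So $\int\epsilon_V$ lies in
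$\Mhat^\circ$. Summing over the strata of $\cF_0$ completes the proof of
Theorem~\ref{thm-main}. \qed

\begin{remark}
We have proved the theorem on each stratum, and the strata can be chosen so
that a given constructible function is constant on each of them. The theorem
therefore also holds for $\epsilon^\sd_\theta(\tau)$ multiplied by such a
function, for example by the Behrend function. This is the form needed for
Donaldson--Thomas invariants.
\end{remark}

\begin{example}
Let $E$ be a symplectic plane. Its self-dual filtrations of length $m=2k+1$
form one point and $k$ copies of~$\mathbb P^1$. A maximal torus of
$\mathrm{Sp}(2)$ has $1+2k=m$ fixed points on this space. Setting $m=0$, that
is, $k=-1/2$, gives
\[
  \mathrm J^\sd=\frac{1-\frac12(\LL+1)}{\LL(\LL^2-1)}
  =-\frac1{2\,\LL(\LL+1)}\ ,
\]
in agreement with \cite[\S6.4]{Bu}.
\end{example}

\section{Wall-crossing and Lie brackets}
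\label{sec-wcf}

\subsection{The statement}

\para{The coefficients.}
Let $\tau,\ttau$ be self-dual weak stability conditions. We recall the
coefficients of \cite[Definition~5.3.2]{Bu}. For classes
$\beta=(\beta_1,\dots,\beta_p)$ in $C(\cA)$, write
$\beta_{\leq i}=\beta_1+\dots+\beta_i$ and
$\beta_{>i}=\beta_{i+1}+\dots+\beta_p$. Let $\langle\,\cdot\,\rangle$ be $1$ if
the enclosed statement is true, and $0$ otherwise. With the convention
$\tau(\beta_{p+1})=0$, set
\begin{align*}
  S(\beta;\tau,\ttau)&=\prod_{i=1}^{p-1}
  \Bigl(\bigl\langle\tau(\beta_i)>\tau(\beta_{i+1})\bigr\rangle
  -\bigl\langle\ttau(\beta_{\leq i})>\ttau(\beta_{>i})\bigr\rangle\Bigr)\ ,\\
  S^\sd(\beta;\tau,\ttau)&=\prod_{i=1}^{p}
  \Bigl(\bigl\langle\tau(\beta_i)>\tau(\beta_{i+1})\bigr\rangle
  -\bigl\langle\ttau(\beta_{\leq i})>0\bigr\rangle\Bigr)\ .
\end{align*}
Omitting $\tau,\ttau$ from the notation, define
\begin{multline}\label{eq-usd}
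  U^\sd(\alpha_1,\dots,\alpha_n)=\sum\binom{-1/2}{l}\,
  \prod_{i=1}^lS(\beta_{b_{i-1}+1},\dots,\beta_{b_i})\cdot
  S^\sd(\beta_{b_l+1},\dots,\beta_p)\\
  \cdot\prod_{i=1}^p\frac1{(a_i-a_{i-1})!}\cdot
  \frac1{2^{n-a_p}\,(n-a_p)!}\ .
\end{multline}
The sum is over $0=a_0<\dots<a_p\leq n$ and $0=b_0<\dots<b_l\leq p$, with
$\beta_i=\alpha_{a_{i-1}+1}+\dots+\alpha_{a_i}$. We require that $\tau$ is
constant on the summands of each~$\beta_i$, that $\tau(\alpha_j)=0$ for
$j>a_p$, and that $\ttau(\beta_{b_{i-1}+1}+\dots+\beta_{b_i})=0$ for
$1\leq i\leq l$.

\para{}
Let $L_n$ be the free Lie algebra over $\Q$ on letters
$e_1,e_1^\vee,\dots,e_n,e_n^\vee$. Its enveloping algebra $U(L_n)$ has a basis
of words, and an anti-involution $(-)^\vee$ exchanging $e_i$ with~$e_i^\vee$.
Put $L_n^+=\{y\in L_n\mid y^\vee=-y\}$.

Given $\alpha=(\alpha_1,\dots,\alpha_n)$, assign the class $\alpha_i$ to $e_i$
and the class $\alpha_i^\vee$ to~$e_i^\vee$. For a word $x$, let $\alpha_x$ be
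the sequence of classes of its letters. Let $P_n$ be the set of words of
length~$n$ in which each index $1,\dots,n$ occurs once.

\begin{theorem}\label{thm-lie}
The element $W_\alpha=\sum_{x\in P_n}U^\sd(\alpha_x)\,x$ lies in $U(L_n^+)$.
\end{theorem}

\para{}
This is the first assertion of \cite[Theorem~5.4.4]{Bu}, and the rest follows
formally. The space $L_n^+$ is spanned by the elements $y-y^\vee$, with $y$ an
iterated bracket of letters. So $W_\alpha$ is a linear combination of products
of such elements, with each index occurring once. After averaging over the
$2^nn!$ signed permutations of the indices, the coefficients $\tilde U^\sd$
depend only on the bracketed list of classes.

Substitute Joyce's elements $\epsilon_{\alpha_i}(\tau)$ and
$\epsilon_{\alpha_i^\vee}(\tau)=\epsilon_{\alpha_i}(\tau)^\vee$ for $e_i$ and
$e_i^\vee$, and act on $\epsilon^\sd_\rho(\tau)$. Then sum over an orbit of
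tuples $\alpha$ under signed permutations, and divide by $2^nn!$. Writing
$f\heart h=(f-f^\vee)\diamond h$ and omitting $\tau$, we obtain
\begin{multline*}
  \sum U^\sd(\alpha_1,\dots,\alpha_n)\,
  \epsilon_{\alpha_1}\diamond\dots\diamond\epsilon_{\alpha_n}
  \diamond\epsilon^\sd_\rho\\
  =\sum\tilde U^\sd(\alpha_{1,1},\dots,\alpha_{1,m_1};\dots;
  \alpha_{k,1},\dots,\alpha_{k,m_k})\\
  \cdot[[\epsilon_{\alpha_{1,1}},\dots],\epsilon_{\alpha_{1,m_1}}]
  \heart\dots\heart
  [[\epsilon_{\alpha_{k,1}},\dots],\epsilon_{\alpha_{k,m_k}}]
  \heart\epsilon^\sd_\rho\ ,
\end{multline*}
where both sums run over the orbit, and the second also runs over
$m_1+\dots+m_k=n$. The wall-crossing formula \cite[Theorem~5.3.5]{Bu}, which we
do not reprove, expresses $\epsilon^\sd_\theta(\ttau)$ as a sum of such
left-hand sides. This gives its Lie bracket form. If that sum is infinite, the
terms in each orbit are added together first, as in the proof in~\cite{Bu}.

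\subsection{Proof of the theorem}

We use ordered factorizations in a nilpotent group, in the manner of
Kontsevich--Soibelman~\cite{KS}.

\para{Two factorizations.}
Work in $U(L_n)$ modulo words of length greater than~$n$, and let $L$ be the
image of~$L_n$. By the Baker--Campbell--Hausdorff formula, $\exp(L)$ is a
group. The algebra is graded by $\mathbb N^{2n}$, and each non-zero degree has
a class in $C(\cA)$, and hence a slope.

Let $\sigma\in\{\tau,\ttau\}$. Every $D\in\exp(L)$ is uniquely a product
$D=\prod_tD^\sigma_t$, taken in decreasing order of~$t$, where
$\log D^\sigma_t\in L$ involves only degrees of $\sigma$-slope~$t$. This
follows by induction on word length. Once the shorter terms are fixed, the
error in the next length is a Lie element, and we must add its component of
slope~$t$ to $\log D^\sigma_t$.

Choose $D$ by taking $\log D^\tau_t$ to be the sum of the letters of
$\tau$-slope~$t$. Then $D^\vee=D$, so uniqueness gives
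$(D^\sigma_t)^\vee=D^\sigma_{-t}$ for both choices of~$\sigma$. Put
\[
  D^\sigma_{>0}=\prod_{t>0}D^\sigma_t\ ,\qquad
  R_\sigma=D^\sigma_{>0}\,(D^\sigma_0)^{1/2}\ ,\qquad
  W=R_\ttau^{-1}R_\tau\ \in\ \exp(L)\ .
\]
Then $R_\tau R_\tau^\vee=D=R_\ttau R_\ttau^\vee$, so $WW^\vee=1$. Hence
$(\log W)^\vee=-\log W$, and $W$ lies in the image of $U(L_n^+)$.

It remains to identify the coefficients of $W$. For a non-zero degree $\gamma$,
let $d^\sigma_\gamma$ be the component of degree~$\gamma$ in
$D^\sigma_{\sigma(\gamma)}$. For a sequence $\beta$ of non-zero degrees, write
$d^\sigma_\beta=d^\sigma_{\beta_1}\cdots d^\sigma_{\beta_p}$.

\begin{lemma}\label{lem-inversion}
We have
\[
  \sum_{\beta_1+\dots+\beta_p=\gamma}S(\beta;\tau,\ttau)\,d^\tau_\beta
  =d^\ttau_\gamma\ ,\qquad
  \sum_{p\geq0,\ \beta}S^\sd(\beta;\tau,\ttau)\,d^\tau_\beta
  =(D^\ttau_{>0})^{-1}D^\tau_{>0}\ .
\]
\end{lemma}

The first identity is the formal content of Joyce's formula
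\cite[Theorem~5.2]{JoyceIV}, which extends that of Reineke~\cite{Reineke}. The
expansion below is the one used there and in \cite[\S\S5.2--5.3]{Bu}.

\begin{proof}
The component $D[\gamma]$ of $D$ in degree $\gamma$ is the sum of
$d^\sigma_\beta$ over sequences with sum~$\gamma$ and strictly decreasing
$\sigma$-slopes. Expand the products defining $S$ and~$S^\sd$, and cut the
sequence $\beta$ at each place where the second term is chosen. For either
$\sigma$, this gives
\begin{align*}
  \sum_{\beta_1+\dots+\beta_p=\gamma}S(\beta;\sigma,\ttau)\,d^\sigma_\beta
  &=\sum_{\substack{\gamma_1+\dots+\gamma_q=\gamma\\
    \ttau(\gamma_{\leq i})>\ttau(\gamma_{>i})\text{ for }i<q}}
  (-1)^{q-1}D[\gamma_1]\cdots D[\gamma_q]\ ,\\
  \sum_\beta S^\sd(\beta;\sigma,\ttau)\,d^\sigma_\beta
  &=\Biggl(\ \sum_{\substack{q\geq0,\ \gamma_1,\dots,\gamma_q\\
    \ttau(\gamma_{\leq i})>0\text{ for }i\leq q}}
  (-1)^qD[\gamma_1]\cdots D[\gamma_q]\Biggr)\,D^\sigma_{>0}\ .
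\end{align*}
The sums on the right do not involve $\sigma$, so we may evaluate them by
taking $\sigma=\ttau$. It is then enough to show that $S(\beta;\ttau,\ttau)=0$
for $p\geq2$, and $S^\sd(\beta;\ttau,\ttau)=0$ for $p\geq1$. Write
$t_i,l_i,r_i$ for the $\ttau$-slopes of $\beta_i,\beta_{\leq i},\beta_{>i}$.

Suppose that $S\neq0$, and let $j$ be the last index at which $t_j$ is maximal.
Then $l_j\leq r_j$ if $j<p$, and $l_{j-1}>r_{j-1}$ if $j>1$. For $j=1$, this
contradicts $l_1=t_1>r_1$. For $j=p$, it contradicts
$l_{p-1}\leq t_p=r_{p-1}$. Otherwise, maximality of $t_j$ gives
$l_{j-1}\leq l_j\leq r_j\leq r_{j-1}$, again a contradiction.

Suppose that $S^\sd\neq0$. If $t_1>0$, the successive factors force
$0<t_1\leq t_2\leq\dots\leq t_{p+1}$. If $t_1\leq0$, they force
$0\geq t_1>t_2>\dots>t_{p+1}$. Both contradict $t_{p+1}=0$.
\end{proof}

\para{Proof of Theorem \ref{thm-lie}.}
Multiply \eqref{eq-usd} by the corresponding word, and sum over all words. The
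factorials produce the elements $d^\tau_{\beta_i}$ and a final factor
$(D^\tau_0)^{1/2}$. By Lemma~\ref{lem-inversion},
\[
  \sum_xU^\sd(\alpha_x)\,x
  =\sum_{l\geq0}\binom{-1/2}{l}(D^\ttau_0-1)^l\cdot
  (D^\ttau_{>0})^{-1}D^\tau_{>0}\cdot(D^\tau_0)^{1/2}=W\ .
\]
Finally, consider the $\mathbb N^n$-grading that counts the occurrences of each
index. It is preserved by $(-)^\vee$, so $U(L_n^+)$ is a graded subalgebra. The
component of $W$ in degree $(1,\dots,1)$ is $W_\alpha$, which therefore lies in
$U(L_n^+)$. \qed

\end{document}
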